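# The Trilinear Coupling of a Heavy MSSM Higgs Boson to All Orders in the Strong Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate QCD corrections to the decay $H\to hh$, through which the trilinear coupling $\lambda_{Hhh}$ of the Minimal Supersymmetric Standard Model (MSSM) would be measured at a high-energy $e^+e^-$ collider. Far above the $t\bar t$ threshold, the top-quark loop contains terms $\alpha_s^nL^k$ with $L=\ln(-m_H^2/m_t^2)$ and $k\le 2n+2$, which the effective potential does not describe. We determine the four highest powers of $L$ for every $n$, at leading power in $m_t^2/m_H^2$. The result holds for arbitrary mixing of heavy squarks and is exact in $m_h/m_t$. It includes all two-loop logarithms, and hence the complete two-loop absorptive part of the vertex. The latter is a correction of about one third for $m_H=1$–$2$ TeV.

## 1 Introduction

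The self-couplings of the Higgs bosons determine the shape of the Higgs potential. The MSSM has two $CP$-even Higgs bosons, $h$ and $H$, and the most accessible of its non-standard self-couplings is $\lambda_{Hhh}$. Extending the work of Djouadi, Haber and Zerwas [1], Osland and Pandita [2] mapped the regions of parameter space in which it could be extracted from $e^+e^-\to ZH,\ AH,\ \nu_e\bar\nu_eH$, followed by $H\to hh$. They took the couplings from the one-loop effective potential with squark mixing, and pointed out the need for two-loop corrections.

The $O(\alpha_t\alpha_s)$ corrections have since been calculated [3], and further two-loop results exist for supersymmetric and general Higgs sectors [4, 5]. All the two-loop calculations of these couplings that we know of set the external momenta to zero. The momentum dependence is known at one loop [6, 7]. Neglecting it is a good approximation for $m_H<2m_t$ [6]. For a heavier $H$, however, the top loop is complex and contains double logarithms.

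In this paper we calculate the QCD corrections at the physical momenta, for $m_H\gg m_t$. We obtain **all terms $\alpha_s^nL^k$ with $2n-1\le k\le2n+2$, for every $n$.**

The double logarithms come from soft-quark exchange. They were first summed for $h\to\gamma\gamma$ [8], and have also been studied for $gg\to h$ and $gg\to hh$ [9]. We use the factorization method of Liu and Neubert [10] and of Liu, Mecaj, Neubert and Wang [11, 12], together with the published soft function and jet anomalous dimension [13, 14]. Three scalar vertices require new ingredients, which we calculate: a one-loop hard coefficient, a one-loop jet function, and a two-loop evolution kernel.

Section 2 defines the coupling and our approximations, and Section 3 identifies the sources of logarithms. The hard and jet functions are calculated in Section 4. Sections 5 and 6 treat the collinear and soft contributions. The result is assembled and checked in Section 7 and applied to the decay rate in Section 8. Section 9 contains our conclusions.

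## 2 The Higgs Sector and the Trilinear Couplings

We assume $CP$ conservation and take the squarks and gluino to be much heavier than $H$. The top quark then interacts through

$$
\mathcal L=-(m+y_hh+y_HH)\,\bar tt .
\tag{2.1}
$$

At tree level, $y_h=m\cos\alpha/(v\sin\beta)$ and $y_H=m\sin\alpha/(v\sin\beta)$, with $v=246$ GeV. Squark–gluino loops change the ratios $y_{h,H}/m$, which remain invariant under QCD evolution.

Let $\lambda_{ijk}$ denote the third derivatives of the effective potential at its minimum, in the basis that diagonalizes the second derivatives. These are the couplings of [2, 3], here in units of GeV. Squark mixing enters our results only through $\lambda_{ijk}$, $y_h$ and $y_H$.

We add the momentum dependence generated by the top Yukawa couplings at their lowest order, to all orders in $\alpha_s$. Electroweak and bottom-quark loops are neglected. The width is

$$
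\Gamma(H\to hh)=\frac{|\lambda_{\rm eff}|^2}{32\pi m_H}\Big(1-\frac{4m_h^2}{m_H^2}\Big)^{1/2},\qquad
\lambda_{\rm eff}=\lambda_{Hhh}-\frac{N_c\,y_Hy_h^2m}{4\pi^2}\,(T-T_0)+\delta_{\rm leg}.
\tag{2.2}
$$

Here $T$ is the one-particle-irreducible quark-loop vertex at $s=m_H^2$, $p_1^2=p_2^2=m_h^2$. Its zero-momentum value $T_0$ is already contained in $\lambda_{Hhh}$. The external-leg term is

$$
\delta_{\rm leg}=\lambda_{Hhh}\big[\tfrac12y_H^2\Pi'(m_H^2)+y_h^2\Pi'(m_h^2)\big]
+y_Hy_h\,\frac{\lambda_{hhh}\Pi(m_H^2)-2\lambda_{HHh}\Pi(m_h^2)}{m_H^2-m_h^2},
\tag{2.3}
$$

where $y_iy_j\Pi$ is the $\overline{\rm MS}$ self-energy, subtracted so that $\Pi(0)=0$. The function $\Pi$ is the known scalar-current correlator [15] and has no double logarithms. Our task is to calculate $T$.

We work at $s=-Q^2<0$ and continue to $Q^2=-m_H^2-i0$ at the end. With $m_t$ the pole mass, we define

$$
L=\ln\frac{Q^2}{m_t^2},\qquad a=\frac{C_F\alpha_s}{4\pi},\qquad
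r_A=\frac{C_A}{C_F},\qquad r_f=\frac{T_Fn_f}{C_F},\qquad r_t=\frac{T_F}{C_F},
$$

with $n_f=6$. Unless an argument is shown, $a$, $m$ and $y_{h,H}$ are $\overline{\rm MS}$ parameters at $\mu=Q$. We write $a(\xi)$ for the coupling at $\mu^2=Q^2e^{-\xi}$, and $\tau(\xi)=\int_0^\xi a(\xi')\,d\xi'$.

The running and the cusp anomalous dimension are given by

$$
\frac{da}{d\ln\mu^2}=-b_0a^2-b_1a^3,\qquad
\frac{d\ln m}{d\ln\mu^2}=-3a-\gamma_ma^2,\qquad
\Gamma_c=4a(1+Ka),
$$

$$
\begin{aligned}
b_0&=\tfrac{11}3r_A-\tfrac43r_f, & b_1&=\tfrac{34}3r_A^2-\tfrac{20}3r_Ar_f-4r_f,\\
\gamma_m&=\tfrac32+\tfrac{97}6r_A-\tfrac{10}3r_f, & K&=\big(\tfrac{67}9-\tfrac{\pi^2}3\big)r_A-\tfrac{20}9r_f .
\end{aligned}
\tag{2.4}
$$

The one-loop vertex [6], in terms of the standard scalar integrals, is

$$
T=-2\big[B_0(s)+2B_0(m_h^2)+(4m_t^2-m_h^2-\tfrac s2)C_0\big]\ \to\ \tfrac12L^2-4L-4+2g_0
\tag{2.5}
$$

for $Q\gg m_t$. With $\bar z=1-z$, the dependence on $m_h$ is carried by

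$$
g_k=-\int_0^1dz\,\frac{1-2z}{z}\,\ln^kz\,\ln\Big(1-z\bar z\,\frac{m_h^2}{m_t^2}\Big).
\tag{2.6}
$$

We drop terms suppressed by $m_t^2/Q^2$ throughout.

The two-loop potential is [16]

$$
V=\frac{N_cm^4}{16\pi^2}\big[\tfrac32-\ell_m+a(6\ell_m^2-16\ell_m+18)\big],\qquad \ell_m=\ln\frac{m^2}{\mu^2}.
$$

We have $T_0=-4\pi^2(\partial_m^3V)/(N_cm)$, to be evaluated at $\ell_m=-L-a(6L+8)$. Its leading logarithms sum to $-6\int_0^Le^{12\tau}d\xi$. Hence

$$
T_0=4-6L+a(-36L^2+24L-56)-a^2(144+12b_0)L^3+\dots
\tag{2.7}
$$

## 3 Mechanisms for the Logarithmic Corrections

We use soft-collinear effective theory [17], with one collinear sector along each $h$. A collinear $h$ enters the Lagrangian through $i\not{D}_\perp\to i\not{D}_\perp-y_hh-m$. It therefore has the same power counting, and the same kind of coupling to a soft quark, as a transverse photon.

Let $\lambda$ be the hard-collinear expansion parameter. Each collinear field counts as $\lambda$, and each soft emission costs at least $\lambda$. A factor of $m$ costs $\lambda$ as a collinear insertion and $\lambda^2$ in a hard coefficient. The amplitude is of order $mhh\sim\lambda^4$.

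The theory is invariant under $t\to\gamma_5t$ combined with $(m,h,H)\to-(m,h,H)$. Every closed quark line thus carries an even total number of masses and scalar vertices. A collinear sector of the hard operator can contain the following.

1. **The field $h$ itself.** This counts as $\lambda$.
2. **One coloured field.** It must emit a soft parton to become colourless, so it counts as at least $\lambda^2$. The soft parton must be absorbed in the other sector.
3. **A colour-singlet product of fields.** The twist-two vector quark operator and the two-gluon operator need one mass insertion, and count as $\lambda^3$. The transversity operator has no scalar matrix element. Chiral-odd twist-three operators need a mass in the hard coefficient and are suppressed.

Three combinations reach order $\lambda^4$: (1,1) with a factor of $m$; (1,3); and (2,2) with quark fields. The gluonic version of (2,2) needs a mass in its hard coefficient and is suppressed.

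These are the three structures found for $h\to\gamma\gamma$ in [10], apart from the two-gluon operator. That operator has no soft counterpart at this power, and so no endpoint divergence. The treatment of endpoint divergences in Secs. 3 and 4 of [11] rests on the soft-quark interaction and on the decoupling of soft gluons. Both are unchanged here. We obtain, at $\mu=Q$,

$$
T=T_1+T_2+T_3,
$$

$$
T_2=2\int_0^1dz\,\big[C(z)\phi(z)-[\![C(z)]\!]\,[\![\phi(z)]\!]\big]+\text{gluon term},
\tag{3.1}
$$

$$
T_3=\mathcal H\int_0^1\frac{dx_1}{x_1}\int_0^1\frac{dx_2}{x_2}\,J(x_1Q^2)\,J(x_2Q^2)\,S(x_1x_2Q^2).
\tag{3.2}
$$

The double brackets denote the leading power as $z\to0$. The hard term $T_1=-4+O(a)$ contains no logarithms. The function $\phi(z)=-\phi(\bar z)$ is the top-quark distribution amplitude of $h$, and $C$ is its hard coefficient. They satisfy

$$
[\![C(z)]\!]=\frac{\mathcal H\,J(zQ^2)}z,\qquad
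[\![\phi(z)]\!]=\int_0^\infty\frac{dx}x\,J(xQ^2)\,S(zxQ^2),
\tag{3.3}
$$

where the second relation holds for bare functions. We normalize $\mathcal H$, $J$ and $S$ to $y_H$, $y_h$ and $m$ at $\mu=Q$.

The hard function $\mathcal H$ and the soft function $S$ are those of $h\to\gamma\gamma$. For $S$, this holds because the projected soft matrix element is proportional to the projector [13], whichever boson is emitted.

The scalar jet function $J$ is different from the photon one. Its divergences, however, cancel those of the same hard function and the same soft operator, so it obeys the same evolution equation. We test both statements below.

## 4 The Hard Coefficient and the Jet Function

Consider the massless amplitude $H\to t(zp_1)\,\bar t(\bar zp_1)\,h(p_2)$, traced with $\not{p}_1$. By charge conjugation it has the form $C(z)-C(\bar z)$. In $C(z)$ the intermediate quark has virtuality $zs$, and $C=1/z$ at tree level.

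In $d=4-2\epsilon$ dimensions, only a bubble and a two-mass triangle occur at one loop:

$$
B(p^2)=\frac{e^{\epsilon\gamma_E}\Gamma(\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(2-2\epsilon)}\Big(\frac{\mu^2}{-p^2}\Big)^\epsilon,\qquad
\Delta=\frac{1-2\epsilon}{\epsilon\,\bar z}\,(B_s-B_z).
\tag{4.1}
$$

Here $B_s=B(s)$, $B_z=B(zs)$, and $\Delta$ is $s$ times the triangle.

For a scalar vertex with $q=k_1-k_2$, we use

$$
\gamma^\alpha\not{k}_1\not{k}_2\gamma_\alpha=2(k_1^2+k_2^2-q^2)-2\epsilon\,(k_2^2+\not{q}\not{k}_2).
$$

In the box, the quark momenta are $k_a=k+zp_1$, $k_b=k-\bar zp_1$ and $k_c=k_a+p_2$. The trace is

$$
(2-d)\,{\rm Tr}[\not{p}_1\not{k}_a\not{k}_c\not{k}_b]=4(1-\epsilon)\big[s\,k_a^2-2(p_1\!\cdot\!k)\,k_c^2\big].
$$

The first term gives the triangle, and the second gives a scaleless integral. In Feynman gauge, and in units of $a/z$, the four diagrams are:

| Diagram | Value |
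|---|---|
| self-energy | $-(1-\epsilon)B_z$ |
| $h$ vertex | $2(1-\epsilon)B_z$ |
| $H$ vertex | $2(1-\epsilon)B_z-2\Delta-2\epsilon(B_s-B_z)/\bar z$ |
| box | $2(1-\epsilon)z\Delta$ |

Their sum is

$$
3(1-\epsilon)B_z-2(1-\epsilon)\Big[\frac{1-2\epsilon}\epsilon+\frac1{\bar z}\Big](B_s-B_z).
\tag{4.2}
$$

Renormalizing the two Yukawa couplings adds $-6/\epsilon$. The remaining pole, $-(3+2\ln z)/\epsilon$, is the one required by the Efremov–Radyushkin–Brodsky–Lepage (ERBL) kernel [18]. Subtracting it gives

$$
zC(z)=1+a\Big[\ln^2z-3\ln z+3-\frac{2z\ln z}{\bar z}\Big].
\tag{4.3}
$$

As $z\to0$, Eq. (4.2) separates as required by (3.3). The hard part is $-2(1-\epsilon)^2B_s/\epsilon$, which gives the known $\mathcal H=1+a(\pi^2/6-2)$. The rest is the bare jet function:

$$
\frac{(1-\epsilon)(2+\epsilon)}\epsilon\,B(p^2)=\Big(\frac{\mu^2}{-p^2}\Big)^\epsilon\Big[\frac2{\epsilon^2}+\frac3\epsilon+5-\frac{\pi^2}6\Big].
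\tag{4.4}
$$

The Yukawa counterterm removes the $3/\epsilon$, leaving exactly the poles of the photon jet function [14]. With $L_p=\ln(-p^2/\mu^2)$, we find

$$
J(-p^2)=\frac{y_h(\mu)}{y_h(Q)}\Big[1+a\Big(L_p^2-3L_p+5-\frac{\pi^2}6\Big)\Big].
\tag{4.5}
$$

## 5 The Collinear Contribution

Put $w=1-2z$. At lowest order,

$$
\phi=w\big[L-\ln(1-z\bar z\,m_h^2/m_t^2)\big].
$$

This gives $T_2=-4L+2g_0$. Together with $T_1=-4$ and $T_3=L^2/2$, it reproduces (2.5).

The quark operator mixes with $y_hm\,h$, so the evolution equation is inhomogeneous:

$$
\frac{d\phi}{d\ln\mu^2}=a\,\mathcal V\phi+\frac{(y_hm)(\mu)}{(y_hm)(Q)}\,\big[w+a\,\gamma(z)\big]+\dots
\tag{5.1}
$$

Mixing with gluons is included in Section 5.2. With $\mathsf A\{f\}=f(z)-f(\bar z)$, the ERBL kernel acts on antisymmetric functions as $\mathcal Vf=\mathsf A\{(\mathcal W+\mathcal N)f\}-f$, where

$$
\mathcal Wf=2\int_0^1dx\,\frac x{\bar x}\Big[\frac{\theta(x-z)}x\,f\Big(\frac zx\Big)-f(z)\Big],\qquad
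\mathcal Nf=2z\int_z^1\frac{dz'}{z'}\,f(z').
\tag{5.2}
$$

### 5.1 The two-loop kernel

The kernel $\gamma(z)$ is determined by ultraviolet poles. We may therefore expand to first order in $m$ and give the scalar a momentum with $p^2=-\mu^2$. We choose a light-like $n$ with $n\cdot p=1$ and set $\mu=1$. The integrals needed follow from

$$
\int\frac{d^dk}{i\pi^{d/2}}\frac{\delta(z-n\cdot k)}{(-k^2)^\alpha\,[-(k-p)^2]^\beta}
=\frac{\Gamma(\alpha+\beta-\frac d2)}{\Gamma(\alpha)\Gamma(\beta)}\,z^{\frac d2-\alpha-1}\,\bar z^{\frac d2-\beta-1}.
\tag{5.3}
$$

The bare one-loop result is $\Phi_0=w\,e^{\epsilon\gamma_E}\Gamma(\epsilon)(z\bar z)^{-\epsilon}$. There are three types of two-loop diagram, which we give in units of $a$.

*Self-energies.* These multiply $\not{k}/k^2$ by $-(1-\epsilon)B(k^2)$ and $m/k^2$ by $2B(k^2)$. They contribute $\mathsf A\{[(1-\epsilon)z+2\bar z]X\}$, where

$$
2\epsilon^2X=(1+2\epsilon)\,z^{-2\epsilon}\bar z^{-\epsilon}.
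$$

Here and below, such equations hold up to $O(\epsilon^2)$.

*Ladder.* Let $k_1=k$ and $k_2=k-p$ be the quark momenta at the operator. Let $q_1=q$ and $q_2=q-p$ be those at the scalar vertex, and put $z'=n\cdot q$. In the normalization of $\Phi_0$, the numerator is

$$
2(1-\epsilon)\big[(z-z')(k_1^2+k_2^2)+zq_2^2-\bar zq_1^2+w(k-q)^2\big]
+(2-\epsilon)\,w\,(q_1^2+q_2^2)-\epsilon\,(q_1^2-q_2^2)+O(p^2).
$$

The square bracket comes from mass insertions on $q_{1,2}$, and the other two terms from insertions on $k_{1,2}$. The $p^2$ terms multiply a finite five-propagator integral and can be dropped. Each remaining term cancels a propagator. The result is $2(1-\epsilon)B\Phi_0+\mathsf A\{2\bar zX+2(1-\epsilon)Y\}$, with $B=B(p^2)$ and

$$
2\epsilon^2Y=-\int_z^1dz'\Big(1-\frac z{z'}\Big)\big[z(z'-z)\bar z'\big]^{-\epsilon}.
$$

*Wilson line.* Gluon exchange between the Wilson line and a quark gives $\mathsf A\{Z\}$, with

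$$
2\epsilon^2Z=\mathcal W_\epsilon\big[w\,z^{-2\epsilon}\bar z^{-\epsilon}\big].
$$

Here $\mathcal W_\epsilon$ is $\mathcal W$ with an additional weight $(x\bar x)^{-\epsilon}$.

Altogether,

$$
\Phi_1=2(1-\epsilon)B\,\Phi_0+\mathsf A\big\{[(1-\epsilon)z+4\bar z]X+2(1-\epsilon)Y+Z\big\}+\text{finite}.
\tag{5.4}
$$

We subtract the subdivergences of the operator and of $y_hm$:

$$
\Phi_1-\frac{(\mathcal V+6)\Phi_0}\epsilon=-\frac{(\mathcal V+6)w}{2\epsilon^2}+\frac{\gamma(z)}{2\epsilon}+\text{finite}.
$$

Write $l=\ln z$, $\bar l=\ln\bar z$ and $D={\rm Li}_2(z)-\pi^2/6$. The double pole of (5.4) gives $(\mathcal V+6)w=9w+2\bar zl-2z\bar l$, in agreement with (5.2). The single pole gives

$$
\gamma=w(11+6l+6\bar l)+\mathsf A\{(9z-7)l+e_Y+e_W+e_N\},
$$

where

$$
\begin{aligned}
e_Y&=2l+4\bar z\bar l-2\bar z+z(3l^2-4D),\\
e_W&=w\big[4+2\bar l+\bar l^2-4l\bar l-4\,{\rm Li}_2(z)\big]-2zl^2,\\
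e_N&=-2zl^2+4zD+8z^2l+8z\bar z(2-\bar l).
\end{aligned}
$$

The term $e_Y$ comes from $Y$. The term $e_W$ combines $Z$ with the $\mathcal W$ part of the counterterm, and $e_N=2\mathcal N[w(l+\bar l)]$. The dilogarithms cancel by the reflection formula, leaving

$$
\gamma(z)=w\Big(l^2+\bar l^2-4l\bar l+17-\frac{2\pi^2}3\Big)-zl^2+\bar z\bar l^2+3\bar zl-3z\bar l .
\tag{5.5}
$$

Equations (4.3) and (5.5) contribute to the $aL$ term of $T_2$ through

$$
\int_0^1\frac{dz}z\,\big(\gamma-[\![\gamma]\!]\big)=-24,\qquad
\int_0^1dz\,\big(wC^{(1)}-[\![C^{(1)}]\!]\big)=-12-\frac{\pi^2}3,
\tag{5.6}
$$

where $C^{(1)}$ is the coefficient of $a$ in $C$.

The $m_h$-dependent boundary value of $\phi$ at $\mu=m_t$ evolves with $1+aL(\mathcal V+6)$. Since $\mathcal V$ turns the weight $1/z$ into $(3+2l)/z$, this adds $aL(18g_0+4g_1)$ to $T_2$.

### 5.2 Evolution

The leading logarithms of $T_2$ follow from diagonalizing $\mathcal V$. We expand

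$$
w=\sum_{j=2,4,\dots}\frac{4(2j+1)}{N_j}\,z\bar z\,C^{3/2}_{j-1}(w),\qquad N_j=j(j+1),
$$

and use $\int_0^1dz\,\bar z\,C^{3/2}_{j-1}(w)=\tfrac12$.

Each term evolves with the top-to-top element of the standard spin-$j$ evolution matrix [18]. With $\Sigma_j=\sum_{i\le j}1/i$, this is

$$
U_j=e^{-\tau(4\Sigma_j-3-2/N_j)}+4r_t\tau^2\,\frac{(N_j+2)^2}{N_j^2(N_j-2)}+O(\tau^3).
$$

The second term describes the mixing $t\to g\to t$. The explicit gluon term in (3.1) starts at $a^2L^2$ and is not needed.

At small $z$, the kernel acts on $z^\nu$ as multiplication by $3+2l+2G'(\nu)/G(\nu)$, where

$$
G(\nu)=e^{-2\gamma_E\nu}\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}=1+\kappa\nu^3+\dots,\qquad \kappa=\tfrac23\zeta_3 .
\tag{5.7}
$$

The endpoint value $1$ therefore evolves into $e^{3\tau}z^{2\tau}G(2\tau)$. Thus

$$
T_2^{\rm LL}=2\int_0^Ld\xi\,e^{6\tau}R(\tau),\qquad
R=\sum_{j=2,4,\dots}\frac{2(2j+1)}{N_j}\,U_j-\frac{e^{3\tau}G(2\tau)}{2\tau}.
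\tag{5.8}
$$

To expand $R$, write $1/(2\tau)=2\int_0^\infty dx\,e^{-4\tau x}$. Divide $[1,\infty)$ into the intervals $[\Sigma_{j-1},\Sigma_{j+1}]$, whose lengths are $(2j+1)/N_j$. Pairing each interval with the corresponding term of the sum makes the expansion in $\tau$ convergent in $j$.

Terms containing $\Sigma_j$ cancel through order $\tau^2$. The remaining sums over even $j\ge2$ are

$$
\sum\frac{2j+1}{N_j^2}=1-\frac{\pi^2}{12},\qquad
\sum\frac{2j+1}{N_j^3}=\zeta_3-2+\frac{\pi^2}{12},
$$

$$
\sum\frac{(2j+1)(N_j+2)^2}{N_j^3(N_j-2)}=2+\frac{\pi^2}{12}-2\zeta_3 .
$$

They give

$$
R=-2-2\tau+\Big[\frac{\pi^2}3-5-4\zeta_3+r_t\Big(16+\frac{2\pi^2}3-16\zeta_3\Big)\Big]\tau^2+\dots
$$

Including the terms from Section 5.1, we obtain

$$
\begin{aligned}
T_2={}&-4L+2g_0+a\Big[-14L^2+\Big(18g_0+4g_1-72-\frac{2\pi^2}3\Big)L\Big]\\
&+a^2L^3\Big[\frac{2\pi^2}9-\frac{106}3-\frac83\zeta_3-\frac{14}3b_0+r_t\Big(\frac{32}3+\frac{4\pi^2}9-\frac{32}3\zeta_3\Big)\Big]+\dots
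\end{aligned}
\tag{5.9}
$$

Equation (5.1) has no explicit $\ln\mu$, so $T_2$ contains at most $a^nL^{n+1}$. For $n\ge3$ this lies below our accuracy.

## 6 Soft-Quark Exchange

We count $a\sim L^{-2}$. The four highest powers of $L$ then correspond to relative orders $1,\dots,L^{-3}$.

With $\hat\omega=\omega/m_t^2$ and $L_\omega=\ln(\omega/\mu^2)$, the one-loop soft function is [13]

$$
S(\omega)=\frac{m(\mu)}{m(Q)}\Big\{\theta(\hat\omega-1)\Big[1+a\Big(12-\frac{\pi^2}2-6L_\omega-L_\omega^2\Big)\Big]+a\,\delta S\Big\}.
\tag{6.1}
$$

At $\mu=m_t$, one has $\delta S=4\ln^2(1-\hat\omega)$ for $\hat\omega<1$. For $\hat\omega=1/x>1$,

$$
\delta S=2\,{\rm Li}_2(x)-4\ln\bar x\,\big(1+\ln\bar x-\tfrac32\ln x\big).
$$

This function is concentrated near $\hat\omega=1$, and we need only its integral,

$$
\sigma=\int_0^\infty\frac{d\omega}\omega\,\delta S=8\zeta_3+\frac{2\pi^2}3 .
\tag{6.2}
$$

Following [14, 19], we write $J=G(\partial)\tilde J$ and $S=G^2(\partial)\tilde S$. Here $\partial$ differentiates with respect to the logarithm of the argument. This removes the one-loop non-local terms from the evolution equations of [13, 14], which become

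$$
\frac{d\ln\tilde J}{d\ln\mu}=-\Gamma_cL_p+\gamma_J,\qquad
\frac{d\ln\tilde S}{d\ln\mu}=\Gamma_cL_\omega-2\gamma_q-2\gamma_J .
\tag{6.3}
$$

The anomalous dimensions are [14, 20]

$$
\gamma_q=-3a+a^2\Big[2\pi^2-\tfrac32-24\zeta_3+r_A\big(26\zeta_3-\tfrac{961}{54}-\tfrac{11\pi^2}6\big)+r_f\big(\tfrac{130}{27}+\tfrac{2\pi^2}3\big)\Big],
$$

$$
\gamma_J=a^2\Big[r_A\big(\tfrac{808}{27}-\tfrac{11\pi^2}9-28\zeta_3\big)-r_f\big(\tfrac{224}{27}-\tfrac{4\pi^2}9\big)+\tfrac{2\pi^2}3b_0-2\pi^2+8\zeta_3\Big].
$$

The last three terms of $\gamma_J$ are the two-loop non-local kernel, Eq. (43) of [14], acting on a constant. Its remaining effect is of relative order $a^2L\,\partial\sim L^{-4}$.

Only the combination $-\gamma_q-\gamma_J/2=3a+\gamma_*a^2$ enters, with

$$
\gamma_*=\tfrac32-\pi^2+20\zeta_3+r_A\big(\tfrac{17}6+\tfrac{11\pi^2}9-12\zeta_3\big)-r_f\big(\tfrac23+\tfrac{4\pi^2}9\big).
\tag{6.4}
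$$

Put $x_1=e^{-\xi}$, $x_2=e^{-\eta}$ and $u=\xi+\eta$. Let $M(\xi)$ be the logarithm of $m(\mu)/m(Q)$ at $\mu^2=Q^2e^{-\xi}$. We evolve each function from its natural scale to $Q$. For $\omega\gg m_t^2$, the product $W=\mathcal H\tilde J\tilde J\tilde S$ is then

$$
\begin{aligned}
\ln W={}&-\frac12\int_0^\xi\! d\xi'\!\int_0^\eta\! d\eta'\,\Gamma_c(\xi'+\eta')+M(\xi)+M(\eta)+M(u)+\int_0^u\!du'\big[3a(u')+\gamma_*a^2(u')\big]\\
&+\Big(\frac{\pi^2}6-2\Big)a+\Big(5-\frac{\pi^2}6\Big)\big[a(\xi)+a(\eta)\big]+\Big(12-\frac{\pi^2}2\Big)a(u).
\end{aligned}
\tag{6.5}
$$

With $\rho=\xi\eta$, this is $\ln W=-2a\rho+E_1+E_2+E_3+O(L^{-4})$, where

$$
\begin{aligned}
E_1&=9au-b_0a^2\rho u,\\
E_2&=c_1a+a^2\big[\tfrac92b_0u^2-(2K+3b_0)\rho\big]-\tfrac13b_0^2a^3\rho\,(2u^2-\rho),\\
E_3&=c_2a^2u+a^3u\big[3b_0^2u^2-(b_1+2Kb_0+3b_0^2)\rho\big]-\tfrac12b_0^3a^4\rho u\,(u^2-\rho).
\end{aligned}
\tag{6.6}
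$$

The constants are $c_1=20-2\pi^2/3$ and $c_2=2\gamma_m+\gamma_*+(17-2\pi^2/3)b_0$.

Two boundary effects remain, both of relative order $L^{-3}$.

*The threshold.* Apply $G^{-2}=1-2\kappa\partial^3+\dots$ to (6.1) at $\mu=m_t$. The result is the smooth part of $\tilde S$ multiplied by

$$
\theta(L-u)+\sigma a\,\delta(L-u)-2\kappa\,\delta''(L-u).
$$

This factor is independent of $\mu$, because (6.3) is multiplicative.

*The edges $x_i=1$.* At first order in $\kappa$, the factors of $G$ in (3.2) produce $\kappa(\tilde J'''\tilde S+\tilde J\tilde S''')$ in each of the two variables. This is a total derivative. On the edge we may use $\tilde J=e^{aL_p^2}$ and $\tilde S=\theta(\hat\omega-1)e^{-aL_\omega^2}$. Two partial integrations along the edge then give $2\kappa\int_0^Ld\eta\,(4a+4a^2\eta^2)$ for the two edges together.

We conclude that

$$
T_3=\big[1+\sigma a\,\partial_L-2\kappa\,\partial_L^3\big]\,I(L)+8\kappa\Big(aL+\frac{a^2L^3}3\Big),
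\tag{6.7}
$$

where $I(L)$ is the integral of $W$ over $\xi,\eta>0$, $u<L$. To our accuracy,

$$
I=\Big\langle1+E_1+\big(E_2+\tfrac12E_1^2\big)+\big(E_3+E_1E_2+\tfrac16E_1^3\big)\Big\rangle .
\tag{6.8}
$$

The angular brackets denote integration with weight $e^{-2a\rho}$. Setting $\xi=ux$ and $\eta=u\bar x$ gives

$$
\langle\rho^ru^q\rangle=\sum_{n=0}^\infty\frac{(-2a)^n}{n!}\,\frac{[(n+r)!]^2}{(2n+2r+1)!}\,\frac{L^{2n+2r+q+2}}{2n+2r+q+2}.
\tag{6.9}
$$

## 7 The Resummed Coupling

### 7.1 Result

The sum $T=-4+T_2+T_3$, with $T_2$ from (5.9) and $T_3$ from (6.6)–(6.9), is our main result. It gives the coefficients of $a^nL^{2n+2},\dots,a^nL^{2n-1}$ for every $n$. Equations (2.2) and (2.7) convert it into the measurable coupling.

The two highest powers take the form

$$
T=L^2\sum_{n=0}^\infty\frac{n!\,(-2aL^2)^n}{(2n+2)!}\Big[1+9aL\,\frac{2n+2}{2n+3}-\frac{b_0a^2L^3\,(n+1)^2}{(2n+3)(2n+5)}\Big]-4L+\dots
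\tag{7.1}
$$

Through three loops, all four are

$$
\begin{aligned}
T={}&\frac{L^2}2-4L-4+2g_0\\
&+a\Big[-\frac{L^4}{12}+3L^3-\Big(4+\frac{\pi^2}3\Big)L^2+(16\zeta_3-72+18g_0+4g_1)L+O(L^0)\Big]\\
&+a^2\Big[\frac{L^6}{90}-\Big(\frac35+\frac{b_0}{30}\Big)L^5+\Big(\frac{203}{24}+\frac{\pi^2}{18}-\frac K{12}+b_0\Big)L^4+d\,L^3+O(L^2)\Big],
\end{aligned}
\tag{7.2}
$$

with

$$
\begin{aligned}
d={}&\frac{157}6-\frac{7\pi^2}3+\frac43\zeta_3+r_A\Big(\frac{277}{18}-\frac{11\pi^2}{27}-4\zeta_3\Big)\\
&+r_f\Big(\frac{4\pi^2}{27}-\frac{34}9\Big)+r_t\Big(\frac{32}3+\frac{4\pi^2}9-\frac{32}3\zeta_3\Big).
\end{aligned}
\tag{7.3}
$$

The same function, with $y_H\to y_h$ and $s=m_{hh}^2$, gives the vertex $h^*\to hh$ at large pair mass.

### 7.2 Checks

The two-loop calculation of Section 5.1 used neither $J$ nor $S$. It therefore tests the factorization through the second relation in (3.3).

The bare one-loop soft function at large $\omega$ is $(-2/\epsilon^2+6/\epsilon+12-\pi^2/3)\,\omega^{-2\epsilon}$, and its lowest-order value is $(1-\pi^2\epsilon^2/12)\,\omega^{-\epsilon}$ [13]. Combined with (4.4), the integrand at order $a$ is

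$$
\omega^{-1-2\epsilon}\Big[\frac{9+2l}\epsilon+l^2+3l+17-\frac{2\pi^2}3\Big].
$$

This predicts $[\![\gamma]\!]=l^2+3l+17-2\pi^2/3$, which is the $z\to0$ limit of (5.5).

Section 6 can also be applied to photons. One deletes $M(\xi)+M(\eta)$ from (6.5) and replaces the jet constant $5$ by $-1$. This changes $9$ to $6$ in (7.1). After the soft-quark mass is converted to the pole scheme, the series agrees with Eq. (9) of [12].

## 8 Sensitivity to $\lambda_{Hhh}$

The resonant signal is $\sigma(H)\times{\rm BR}(H\to hh)$, so the quantity measured is $|\lambda_{\rm eff}|$. The two-loop constant omitted in (7.2) is real. The absorptive part at two loops is therefore completely determined.

Set $L=\ell-i\pi$ with $\ell=\ln(m_H^2/m_t^2)$, and express all running parameters at $\mu=m_H$. This multiplies the prefactor in (2.2) by $1+12i\pi a$. At large $s$ we also have ${\rm Im}\,\Pi=-N_cs(1+17a)/(8\pi)$ [15]. Dropping the phase of the $H$ wave-function factor, which does not affect the width, we find

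$$
{\rm Im}\,\lambda_{\rm eff}=\frac{N_cy_Hy_h}{8\pi}\big[2y_hm\,\mathcal F-\lambda_{hhh}(1+17a)\big],
\tag{8.1}
$$

$$
\mathcal F=\ell+2+a\Big[-\frac{\ell^3}3+3\ell^2+\Big(40-\frac{\pi^2}3\Big)\ell+3\pi^2+16\zeta_3-6g_0+4g_1\Big].
\tag{8.2}
$$

For $m_h=125$ GeV and $m_t=172.5$ GeV, one has $g_0=0.090$ and $g_1=-0.25$. Inserting these in (8.2) gives:

| $m_H$ | $\alpha_s(m_H)$ | one-loop $\mathcal F$ | two-loop term | ratio |
|---|---|---|---|---|
| 1 TeV | 0.088 | 5.5 | 1.9 | 0.34 |
| 2 TeV | 0.083 | 6.9 | 2.3 | 0.33 |

At these masses the highest power of $\ell$ is not the largest term, and its sign is opposite to that of the full correction. The subleading logarithms are essential.

It was noted in [2] that $\lambda_{Hhh}$ vanishes for special parameter values. The width remains bounded from below there:

$$
\Gamma(H\to hh)\ \ge\ \frac{({\rm Im}\,\lambda_{\rm eff})^2}{32\pi m_H}\Big(1-\frac{4m_h^2}{m_H^2}\Big)^{1/2}.
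\tag{8.3}
$$

Within the approximations of Section 2, Eqs. (8.1) and (8.2) give this bound at next-to-leading order in QCD. It does not involve $\lambda_{Hhh}$, so it cannot be removed by tuning that coupling with the squark mixing. A zero-momentum calculation, at any loop order, misses it.

## 9 Conclusions

We have determined the four highest powers of $\ln(-m_H^2/m_t^2)$ in the top-quark contribution to $H\to hh$, at every order in $\alpha_s$. This takes the momentum dependence of $\lambda_{Hhh}$ beyond one loop, in the mass range where the effective potential is inadequate. The result can be added to any zero-momentum calculation with heavy squarks, whatever their mixing. It includes the complete two-loop absorptive part at leading power.

The all-order statement rests on the factorization formula of Section 3. That formula is derived by effective-theory power counting, at the same level of rigour as its counterpart for $h\to\gamma\gamma$.

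We have not calculated the real two-loop constant, the three-loop terms below $L^3$, or corrections of order $m_t^2/m_H^2$. For continuum production in $e^+e^-\to Zhh$ and $\nu_e\bar\nu_ehh$, the vertex must also be combined with the other top-quark loops of the same order.
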